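# DENSE IDEALS AND STRONG DETERMINACY WITHOUT BOOLEAN COMPARISONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adolf, Sargsyan, Trang, Wilson and Zeman proved that $\mathsf{CH}$ and an $\omega_1$-dense ideal on $\omega_1$ yield the minimal model of $\mathsf{AD}_{\mathbb R}+$"$\Theta$ is regular". We give a shorter argument for all of their proof except one lemma, which says that no level of a certain lower part model projects across $\Theta$. We do not prove that lemma, so this paper falls short of an independent proof of their theorem.

## 1. INTRODUCTION

Let $\mathsf{DI}$ be $\mathsf{CH}$ together with the existence of an $\omega_1$-dense ideal on $\omega_1$. Let $\Theta_{\rm reg}$ be $\mathsf{ZF}+\mathsf{AD}_{\mathbb R}+$"$\Theta$ is regular". Models of determinacy are always transitive and contain all reals and ordinals.

**Theorem 1.1** ([1]). *$\mathsf{ZFC}+\mathsf{DI}$ implies that the minimal model of $\Theta_{\rm reg}$ exists.*

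**What is proved, and what is not.** The pointclass $\Gamma$ is defined in Section 2, and $\mathcal H^+$ in Section 5.

**Theorem 1.2.** *Assume $\mathsf{ZFC}+\mathsf{DI}$ and that the minimal model of $\Theta_{\rm reg}$ does not exist. Then the Solovay sequence of $\Gamma$ has limit length, its supremum $\Theta$ has cofinality and cardinality $\omega_1$, and some level of $\mathcal H^+$ projects below $\Theta$.*

A lemma of [1, Section 6] states that no level projects below $\Theta$. With it, Theorem 1.2 gives Theorem 1.1. I have no proof of that lemma of my own; see Section 6. No other result of [1] is assumed.

**Some background.** The method is Woodin's core model induction [7], which Ketchersid [2] took beyond $L(\mathbb R)$. Three of the ideas used here are borrowed.

- The semiscale in Lemma 4.1 adapts Wilson's construction [14].
- Obtaining condensation from the wellfoundedness of a chain of hulls goes back to Ketchersid, and to Sargsyan [5] at limit stages.
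- Lemmas 2.7 and 2.8 are versions of lemmas of [1], proved here again.

Koschat, Müller and Sargsyan [3] avoid hod mice altogether, but they start from large cardinals.

**What is simpler.** An elementary submodel of size $\omega_1$ replaces both Boolean-valued comparisons of [1]. We never verify that a new strategy is universally Baire. The successor step uses neither a game with measures nor the independence of the embedding from the generic on those measures. At limits, a single lemma gives fullness preservation and branch condensation, so we need not minimize a strategy or pass to a tail.

## 2. PRELIMINARIES

### 2.1. The generic embedding

Assume $\mathsf{ZFC}+\mathsf{DI}$. Let $G\subseteq\mathrm{Col}(\omega,\omega_1)$ be generic, and let $j:V\to M$ be the ultrapower it induces. Then $j(\omega_1)=\omega_2^V$, and $M$ is closed under $\omega$-sequences in $V[G]$.

An object is *$V$-definable* if it is definable in $V[G]$ from parameters in $V$. By homogeneity, $V$-definable subsets of $V$ belong to $V$. A set $A$ is *robust* if $j(A)$ is forced to be $V$-definable. Put
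$$\Gamma=\{A\subseteq\mathbb R: A\text{ is robust and }L(A,\mathbb R)\models\mathsf{AD}^+\},$$
and let $\Theta$ be its Wadge ordinal.

A *$V$-hull* is a $Z\prec H_\chi^V$ of size $\omega_1$, with $\chi$ large, containing all countable ordinals and the parameters under discussion. Then $Z[G]$ is a countable elementary submodel of $H_\chi^{V[G]}$, and $Z[G]\cap V=Z$.

Except in Section 3, we assume:

$(\ddagger)$ There is no model of $\Theta_{\rm reg}$.

### 2.2. Quoted results

We use the terminology of [4] and [9]. A hod pair, $\Sigma$-hod pair or $\Sigma$-suitable pair is *reasonable* if its strategy is fullness preserving and has branch condensation. The *normal part* of a strategy is its restriction to normal trees. A strategy has *strong hull condensation* if pseudo-hulls of its normal trees are again according to it [10]. Pullbacks inherit this property.

**Fact 2.1** (Sargsyan [4]; Sargsyan and Steel [6]).

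(a) The common part of two divergent models of $\mathsf{AD}^+$ contains a model of $\Theta_{\rm reg}$.

(b) Assume $\mathsf{AD}^++(\ddagger)$. For each member $\theta<\Theta$ of the Solovay sequence, there is a reasonable hod pair whose direct limit is $\mathrm{HOD}$ below $\theta$ and whose strategy $\Sigma$ has Wadge rank $\theta$. Mouse capturing relative to $\Sigma$ holds, for reals and for sets of reals.

(c) Under the same hypotheses, reasonable hod pairs are commuting and pullback consistent. Countably many of them can be compared, and each is determined by its normal part.

Parts (b) and (c) relativize to a countable join of such strategies.

By (a), $j(\Gamma)$ is a Wadge initial segment of the sets in $V[G]$ that generate models of $\mathsf{AD}^+$. Hence $j(\Gamma)$ is $V$-definable.

**Fact 2.2** (core model induction; [7], [9], [13]). Let $\Sigma$ be empty, reasonable, or a countable join of reasonable hod pair strategies. Let $\mathcal K$ be either $\mathbb R$, or the stack of sound projecting $\Sigma$-mice over $\mathbb R$ whose countable hulls have strategies in $\Gamma$. Suppose $M_1^{F,\#}$ exists on a cone and is $(\omega_1+1)$-iterable, for $F=\Sigma$ and for every core model induction operator $F$ over $\Sigma$ coded in $L(\mathcal K,\Sigma)$. Then $L(\mathcal K,\Sigma)\models\mathsf{AD}^+$.

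**Fact 2.3** (Woodin, Steel; [7, Section 2.10]). Let $F$ be such an operator, and suppose $F$ and $F^\#$ are defined on $H_{\omega_2}$. Put $W=L^{F^\#}_{\omega_2}(\mathbb R)$. If $M_1^{F,\#}(a)$ does not exist, then the core model $K=K^F(a)$ of $W^{\mathrm{Col}(\omega_1,\mathbb R)}$ exists, and $j(K)\notin V$.

**Fact 2.4** (Schlutzenberg [8, Theorem 7.3]). Let $\Omega$ be regular and uncountable, and let $\Lambda$ be an $(\Omega+1)$-strategy with strong hull condensation. In an $\Omega$-c.c. extension, the pseudo-hulls of ground model trees by $\Lambda$ form an $(\Omega+1)$-strategy.

As in [1], we apply this to premice that carry strategy predicates.

**Fact 2.5** (Woodin's Vopěnka analysis; see [12]). Suppose the Solovay sequence of $\Gamma$ has limit length, and let $\mathcal H$ be its hod limit. If $\Theta$ is regular in $L[\mathcal H]$, then $L(\Gamma,\mathbb R)\models\Theta_{\rm reg}$.

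### 2.3. Robust strategies

**Lemma 2.6.** *If $\Sigma$ is as in Fact 2.2 and is robust, then every set of reals in $L(\mathcal K,\Sigma)$ is in $\Gamma$.*

*Proof.* Since $j(\mathcal K)$ is $V$-definable, all these sets are robust. It remains to check the hypothesis of Fact 2.2 for a robust operator $F$.

The restriction $F^+=j(F)\restriction V$ is in $V$ and extends $F$ to $H_{\omega_2}$. So $j$ maps $L^F_{\omega_1}[a]$ to $L^{F^+}_{\omega_2}[a]$, which yields $F^\#(a)$. The operator $F^\#$ is again robust.

By condensation, each value of $j(F^+)$ is the unique structure over its argument whose countable hulls are values of $j(F)$. The same holds for $F^\#$. Thus $j(W)$ is $V$-definable, and if $K$ existed then $j(K)$ would be in $V$. Fact 2.3 therefore gives $M_1^{F,\#}$. Its strategy is guided by $F^\#$, and so extends to $H_{\omega_2}$. ∎

### 2.4. Pulling strategies back

**Lemma 2.7.** *Reasonable strategies have strong hull condensation.*

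*Proof.* Let $\mathcal U$ be a pseudo-hull of a tree $\mathcal T$ by $\Lambda$. Suppose $\mathcal U\restriction\lambda$ is by $\Lambda$, and put $b=[0,\lambda)_{\mathcal U}$. The tree embedding maps $M_b^{\mathcal U}$ into a model of $\mathcal T$. If $b$ does not drop, this map commutes with the iteration maps, and branch condensation applies.

If $b$ drops, a final segment of $\mathcal U\restriction\lambda$ lies in one window of a nondropping model $Q$. This model embeds into a nondropping model of $\mathcal T$. By branch condensation, the strategy for the part of $Q$ below the window is the pullback along that embedding. So $b$ has a Q-structure relative to the correct strategy. Its phalanx is iterable by copying into $\mathcal T$, as in [8]. Fullness preservation and the uniqueness of iterable Q-structures give $b=\Lambda(\mathcal U\restriction\lambda)$. ∎

**Lemma 2.8.** *Let $\Lambda\in V$ be an $\omega_2$-strategy with strong hull condensation for a structure $R$ of size at most $\omega_1$. Then $\Lambda$ has exactly one extension with strong hull condensation to the countable normal trees of $V[G]$. This extension is $V$-definable, and it agrees with the pullback $j(\Lambda)^j$.*

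*Proof.* For $\mathcal T\in V$, the copy $j\mathcal T$ is a hull of $j(\mathcal T)$. So $j(\Lambda)^j$ extends $\Lambda$.

Suppose first that $R$ is countable. Let $x$ be a real coding $R$, and put $N=L_{\omega_1}[x,\Lambda]$. Then $j(N)=L_{\omega_2}[x,\Lambda]\subseteq V$. For $\alpha<\omega_1$, every subset of $\alpha$ in $j(N)$ is fixed by $j$. So $j$ maps $\wp(\alpha)^N$ onto its image, and $\wp(\alpha)^N$ is countable. Hence $N\models\mathsf{ZFC}$.

For general $R$, apply this in $M$ to $j(\Lambda)^j$. It follows that $N=L_{\omega_2}[A,\Lambda]$ satisfies $\mathsf{ZFC}$ for every $A\subseteq\omega_1$ in $V$ coding $R$. Each countable tree of $V[G]$ lies in some $N[G]$. By Fact 2.4 in these models, the pseudo-hulls of trees by $\Lambda$ form a total strategy in $V[G]$. Every extension with strong hull condensation contains this strategy, and so equals it. ∎

Consider the following property of a pair $(P,\Lambda)$.

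(N) Every nondropping iterate embeds into the last model of a normal tree by $\Lambda$, commuting with the iteration maps.

**Proposition 2.9.** *Let $(P,\Lambda)\in M$ be a reasonable hod pair, or a reasonable $\Sigma_0$-suitable pair with $\Sigma_0\in j[\Gamma]$. If $P\in V$, $\Lambda$ is $V$-definable and (N) holds, then $\Lambda\in j(\Gamma)$.*

*Proof.* Suppose not. Apply Lemma 2.8 to $\Lambda\cap V$. In $M$, the normal part of $\Lambda$ then extends to an $\omega_2$-strategy with strong hull condensation. By elementarity, $V$ has a countable reasonable pair with strategy $\Sigma\notin\Gamma$ that satisfies (N) and has such an extension. By Lemma 2.8 again, the normal part of $j(\Sigma)$ is $V$-definable.

Now $j(\Sigma)$ is the only fullness preserving strategy with this normal part that satisfies (N). Indeed, a minimal disagreement with another one would occur on a maximal tree in one window. There (N) for the other strategy and branch condensation for $j(\Sigma)$ give the same branch.

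So $\Sigma$ is robust, and Lemma 2.6 puts it in $\Gamma$, a contradiction. ∎

### 2.5. Simultaneous genericity

Let $P_0\to P_1\to\cdots\to P_\omega$ be a chain of countable mice. Give each $P_n$ the pullback of a strategy for $P_\omega$, and fix a window and a real $w$.

Iterate $P_0$ in that window to make $w$ generic, and copy the tree to all later models. Do the same with the resulting iterate of $P_1$, and so on. We call this a *round*.

A round produces iterates $P_n'$ over which $w$ is generic, and embeddings $e_n:P_n'\to P_{n+1}'$. Their direct limit embeds into an iterate of $P_\omega$, so it is wellfounded.

## 3. OUTLINE OF THE PROOF OF THEOREM 1.2

If some model of $\Theta_{\rm reg}$ exists, then a minimal one exists. To see this, choose a model $N=L(\wp(\mathbb R))^N$ with $\Theta^N$ least, and suppose another model $N'$ omits some set of reals $A\in N$. By the choice of $N$, some set of reals $B\in N'$ is not in $N$. Fact 2.1(a) then gives a model of $\Theta_{\rm reg}$ inside $L(A,\mathbb R)$. Its $\Theta$ is below $\Theta^N$, a contradiction.

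So we may assume $(\ddagger)$. By Lemma 2.6, $\Gamma$ is nonempty. Section 4 shows that its Solovay sequence has limit length, and Section 5 proves the remaining assertions. In each section we find a countable hull all of whose extensions collapse correctly. We enlarge it to the trace of a $V$-hull, and obtain a pair contradicting Proposition 2.9.

## 4. SUCCESSOR STEP

Suppose the Solovay sequence does not have limit length. By Fact 2.1 there is $\Sigma\in\Gamma$, possibly empty, such that $\Gamma$ is contained in the corresponding stack $\mathcal K$. By Lemma 2.6,
$$\Gamma=\wp(\mathbb R)\cap L(\mathcal K,\Sigma),$$
and this model satisfies $\mathsf{AD}^++\mathsf{MC}(\Sigma)+\Theta=\theta_\Sigma$.

Let $U$ be its universal $\Sigma^2_1(\Sigma)$ set. Let $(\varphi_m)$ be a $\Sigma^2_1(\Sigma)$-scale on $U$, with tree $T_0$. Then $T=j(T_0)$ is in $V$.

**Lemma 4.1.** *There is a semiscale on $\mathbb R\setminus U$ whose norm relations are in $\Gamma$.*

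*Proof.* For a finite sequence of ordinals $t$ and $y\in\mathbb R^V\setminus U$, let $\rho_t(y)$ be the rank of $t$ in $T_y$. Let $\le_t$ be the induced prewellordering.

Each $\le_t$ is ordinal definable in $j(\Gamma)$ from $j(\Sigma)$ and the countable set $\mathbb R^V$. So in $M$ there are only countably many distinct $\le_t$. By mouse capturing, each lies in a mouse over $\mathbb R^V$ that is iterable in $j(\Gamma)$. Such a mouse is a level of $\mathcal K$, so ${\le_t}\in\Gamma$.

We claim that the relations $j(\le_t)$ form a semiscale in $M$. Suppose $y_k\to y$, no $y_k$ is in $j(U)$, and each $j(\rho_t)(y_k)$ is eventually constant, with value $h_t$.

Suppose $T_y$ has a branch $f$. For each $n$, every $z\in\mathbb R^V\setminus U$ that agrees with $y$ up to $n+1$ satisfies
$$\rho_{f\restriction n}(z)>\rho_{f\restriction(n+1)}(z).$$
Apply $j$ to this statement and take $z=y_k$ for large $k$. We get $h_{f\restriction n}>h_{f\restriction(n+1)}$ for every $n$, which is impossible. So $y\notin j(U)$, and elementarity finishes the proof. ∎

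Let $\mathcal A_0$ consist of $U$ and the norm relations of the scale and the semiscale. Fix a real $x$ such that they are all $\mathrm{OD}(\Sigma,x)$. Suitable mice are now $\Sigma$-mice over $x$.

We use the following parts of Woodin's analysis of $\mathrm{HOD}$ ([11], [7], [12]).

- Suitable mice have term relations $\tau_A$ for all $\mathrm{OD}(\Sigma,x)$ sets $A$.
- Given countably many such $A$, some 2-suitable mouse is strongly $A$-iterable for all of them.
- The quasi-iteration maps have a wellfounded direct limit $M_\infty$, each element of which is definable from a term.

Write $Q^-$ for the 1-suitable initial segment of $Q$. In this section a *hull* is a countable elementary submodel containing the terms for $\mathcal A_0$.

**Lemma 4.2.** *The collapse of a hull of a suitable mouse, or of $M_\infty$, is suitable. Its term for $U$ is correct in all its generic extensions.*

*Proof.* A hull of $M_\infty$ embeds into a suitable mouse, preserving terms, so it suffices to treat the first case. Let $g$ be generic over the collapse, and suppose the collapsed term puts $y=\dot y^g$ outside $U$.

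By the Baire property, the conditions deciding a given norm of $\dot y$ are dense. The terms express that a condition decides a norm. So we can choose decreasing $p_m\in g$ deciding $\dot y\restriction m$ and the first $m$ norms. Typical generics below the images of the $p_m$ give reals outside $U$ that converge to $y$ with eventually constant norms. Thus $y\notin U$.

The scale handles the case where the term puts $y$ in $U$. Finally, suitability is expressed by instances of $U$ and its complement. ∎

This lemma yields strategies by the usual limit of branches. Let $Q$ be 1-suitable and strongly $A$-iterable for all $A$ in a countable $\mathcal A\supseteq\mathcal A_0$.

The ordinals $\gamma^Q_A$ for $A\in\mathcal A$ are cofinal in $\delta^Q$. Otherwise their supremum would be Woodin in a suitable collapse, although $Q$ has a Q-structure for it. So on a maximal tree, the branches respecting finite parts of $\mathcal A$ converge to a cofinal branch. By Lemma 4.2, its model is suitable.

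The resulting iteration maps are the quasi-iteration maps, so they commute with the maps into the direct limit. The same construction works in the top window of a 2-suitable mouse.

Call a hull $Y\prec M_\infty^-$ *correct for $\tau$* if $\tau\in Y$ collapses to the true term for the same set. The ranges of the maps just described show that such hulls are cofinal.

**Lemma 4.3.** *For every term $\tau$ of $M_\infty^-$, there is a hull $X$ such that every hull containing $X$ is correct for $\tau$.*

*Proof.* Suppose not, and let $\tau$ be a term for $A$. Choose hulls $Y_0\subseteq Y_1\subseteq\cdots$ such that $Y_n$ is correct exactly when $n$ is even. We may assume that $Y_0$ contains every element of $M_\infty^-$ definable in $M_\infty$ from the terms for $\mathcal A_0$.

Let $P_n$ be the collapse of the hull of $Y_n$ and those terms in $M_\infty$. By the choice of $Y_0$, $P_n^-$ is the collapse of $Y_n$. The limit $P_\omega$ embeds into a 2-suitable mouse that has a strategy in its top window. All iterates under the pullbacks of this strategy satisfy the conclusion of Lemma 4.2.

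Let $(B_t:t<\boldsymbol\delta^2_1)$ be the canonical enumeration of the sets that are $\mathrm{OD}(\Sigma,x)$ in a level below $\boldsymbol\delta^2_1$. By $\Sigma_1$-reflection, some $B_t$ has the same term relation as $A$ over every $P_n^-$. Choose $w\in U$ with $\varphi_0(w)=t$. Perform a round for $w$ in the top window.

A *code* over $P_n'$ is a pair $c=(p,\dot w)$ such that $p$ forces $\dot w\in U$ and decides $\varphi_0(\dot w)$. Write $|c|$ for the value decided. The model $P_n'$ can define the relation $|c|\le|c'|$ on its codes, and hence the rank of a code in this relation.

We claim that $|e_n(c)|\ge|c|$. Take a generic $g$ containing $p$, and conditions in $g$ deciding more and more of $\dot w$ and its norms. Generics below their images give reals that converge to $\dot w^g$ with eventually constant norms. Their first norm is $|e_n(c)|$. Lower semicontinuity of the scale proves the claim.

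Since $w$ is generic over $P_n'$, there is a code $c_n$ over $P_n'$ with $|c_n|=t$. By the claim, the rank of $e_n(c_n)$ is at least that of $c_{n+1}$. The direct limit is wellfounded, so the two ranks are equal for all large $n$. For those $n$ we have $|e_n(c_n)|=t$.

Consider the statement that the collapse of $\tau$ is the term for $B_{\varphi_0(\dot w)}$. It is an instance of $U$. For even $n$, the code $c_n$ forces it, and hence so does $e_n(c_n)$. For large even $n$ this makes $Y_{n+1}$ correct, a contradiction. ∎

Now apply these lemmas in $M$. The structure $j(M_\infty^-)$ is in $V$. Let $Z$ be a $V$-hull, let $X=Z\cap j(M_\infty^-)$, and let $P\in V$ be the collapse of $X$.

For each term in $X$, the model $Z[G]$ contains a witness to Lemma 4.3. That witness is countable, so it is contained in $X$. Thus every hull containing $X$ is correct for every term in $X$.

Pull back the strategies constructed above to $P$. Every nondropping iterate embeds into $j(M_\infty^-)$ over $X$, so it is suitable and its terms are the true ones. We obtain the unique fullness preserving strategy $\Lambda$ that moves these terms correctly. In particular, $\Lambda$ is $V$-definable.

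A branch model that embeds into an iterate over $P$ also embeds into $j(M_\infty^-)$ over $X$. So $\Lambda$ has branch condensation. Property (N) follows by comparing $P$ with an iterate; the maps commute because $P$ is pointwise definable from its terms.

Proposition 2.9 now gives $\Lambda\in j(\Gamma)$. Then $\Lambda$ is $\mathrm{OD}(j(\Sigma),y)$ for some real $y$ coding $P$. Let $Q$ be the iterate of $P$ that makes $y$ generic. A real coding $Q$ is $\mathrm{OD}(j(\Sigma),y)$, so it lies in $Q[y]$ by fullness. This is impossible, since $\delta^Q$ is uncountable in $Q[y]$.

Hence the Solovay sequence of $\Gamma$ has limit length.

## 5. THE LIMIT CASE

### 5.1. The hod limit

Every $A\in\Gamma$ is now Suslin and co-Suslin in some $L(B,\mathbb R)$ with $B\in\Gamma$. The $j$-images of the two trees are in $V$ and project to complements in $V[G]$. Compare the pairs of trees obtained from two generics. The tree for $A$ from one pair and the tree for its complement from the other have disjoint projections in $V$, and hence in $V[G]$. So a single tree in $V$ is forced to project to $j(A)$.

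Choosing such trees in $V$, we see that countable joins of sets in $\Gamma$ are robust. By Lemma 2.6, $\Theta$ has uncountable cofinality.

Let $\mathcal H$ be the hod limit of $\Gamma$. By Fact 2.5 and $(\ddagger)$, $\Theta$ is singular in $L[\mathcal H]$. So $\Theta$ has cofinality and cardinality $\omega_1$.

In $M$, each $\mathcal H(\alpha)$ is an iterate of a pair from $j[\Gamma]$, and $j\restriction\mathcal H(\alpha)$ is its direct limit map. The join $\Sigma$ of the tail strategies is in $j(\Gamma)$, and the chosen trees make it $V$-definable. Put
$$\mathcal H^+=\mathrm{Lp}_\omega^{\Sigma,j(\Gamma)}(\mathcal H).$$
It is in $V$ and has size $\omega_1$. In $V$ it can be defined from $\Gamma$, as the corresponding stack of mice whose countable hulls are iterable in $\Gamma$. Therefore $\mathfrak H=j(\mathcal H^+)$ is in $V$ as well.

To finish Theorem 1.2, we derive a contradiction from:

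(NP) No level of $\mathcal H^+$ projects below $\Theta$.

### 5.2. Condensation

Work in $M$. A *hull* is now a countable $Y\prec\mathfrak H$ containing $j[\mathcal H^+]$. Let $P_Y$ be its collapse, and write $\bar a$ for the collapse of $a\in Y$. Let $\Sigma_{Y,\alpha}$ be the strategy for $P_Y(\alpha)$ pulled back from $j(\mathcal H)$.

A reasonable hod pair $(Q,\Psi)$ has *level* $\gamma$ if its direct limit is $j(\mathcal H)(\gamma)$. We write $\pi^\Psi_\infty$ for the direct limit map.

As in [4], an ordinal definable assignment $B$ of sets of reals to the pairs of level $\gamma$ has a term $\tau_B^Q$ in each pair of level $\gamma+1$. It also has a term $\tau_B^\infty$ in $j(\mathcal H)(\gamma+1)$. The predicate listing the terms $\tau^\infty_B$ belongs to $j[\mathcal H^+]$, because its version for $\mathcal H$ is ordinal definable from $\Sigma$.

**Definition 5.1.** Let $a\in Y$ with $a\subseteq j(\mathcal H)$. The hull $Y$ is *true for $a$* if the following hold.

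(a) Each $\Sigma_{Y,\alpha}$ has the same normal part as some reasonable $\Psi_\alpha\in j(\Gamma)$, and $P_Y$ is full at the top relative to the join of the $\Psi_\alpha$.

(b) For $s\in P_Y(\alpha)$, we have $s\in\bar a$ if and only if $\pi_\infty^{\Psi_\alpha}(s)\in a$.

(c) If $a$ is a function $\gamma\mapsto\tau^\infty_{B(\gamma)}$, then $\bar a(\alpha)=\tau_{B(\gamma)}^{P_Y(\alpha+1)}$, where $\gamma$ is the level of $\Psi_\alpha$.

Hulls true for $a$ are cofinal. Suppose $Y$ is the trace on $\mathfrak H$ of a countable elementary submodel of a large $H_\chi$. Then each $P_Y(\alpha)$ is the direct limit of a countable system of reasonable pairs, and the uncollapse is its direct limit map. This gives everything except fullness at the top. That holds for almost every $Y$ modulo the ideal of $M$, because $\mathcal H^+$ itself is full.

**Lemma 5.2.** *For every $a\in\mathfrak H$ with $a\subseteq j(\mathcal H)$, there is a hull $X$ such that every hull containing $X$ is true for $a$.*

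*Proof.* Otherwise choose hulls $Y_0\subseteq Y_1\subseteq\cdots$ containing $a$, with $Y_n$ true for $a$ exactly when $n$ is even.

The strategies $\Sigma_{Y_n,\alpha}$ are Wadge bounded in $j(\Gamma)$. By (NP), bounded parts of $a$ are ordinal definable in $j(\Gamma)$. So there are $\theta<j(\Theta)$ and a finite tuple $t$ of ordinals with the following property. A single formula, evaluated in $j(\Gamma)\restriction\theta$, expresses the truth of $Y_n$ from $t$, $P_{Y_n}$, $\bar a$ and the normal parts of the $\Sigma_{Y_n,\alpha}$. We include $\theta$ in $t$.

*A larger mouse.* Take a reasonable $\Sigma$-hod pair with $\alpha+\omega$ windows, whose $\alpha$-th strategy has Wadge rank above every member of $t$. Its direct limit is an initial segment of $\mathrm{HOD}_\Sigma$, so it is in $V$.

Let $R\in V$ be the collapse of its intersection with a $V$-hull $Z$. Then $R$ is the direct limit of the iterates lying in $Z[G]$, so it is itself an iterate. Its tail strategy $\Phi$ is $V$-definable. By fullness, $\mathcal H^+$ is a cardinal initial segment of $R$.

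Let $R_n$ be the collapse of the hull of $j[R]\cup Y_n$ in $j(R)$. This hull meets $\mathfrak H$ exactly in $Y_n$, so $R_n$ end-extends $P_{Y_n}$. Give $R_n$ the pullback $\Phi_n$ of $j(\Phi\cap V)$. By Lemma 2.8, the pullback of $\Phi_n$ to $R$ agrees with $\Phi$ on normal trees.

The normal part of $\Phi_n$ is in $j(\Gamma)$. Indeed, Lemma 2.8 and Łoś's theorem show that, in $V$, almost every countable hull of $R$ has the normal part of its pullback strategy in $\Gamma$. Every countable hull is contained in one of these. Now apply $j$.

*Making all reals generic.* In a collapse extension, enumerate $\mathbb R^M$. Perform $\omega$ rounds in the top $\omega$ windows, one for each real. We get models $R_n^*$ and embeddings $e_n:R_n^*\to R_{n+1}^*$. Their direct limit is wellfounded, since by absoluteness a failure would give an illfounded countable iteration in $M$.

Each $R_n^*$ has a symmetric collapse $D_n$ whose reals are $\mathbb R^M$. Apply Fact 2.4 inside $R_n^*$. In $D_n$, the pseudo-hulls of trees by an internal strategy form a total strategy on normal trees. By strong hull condensation, it is the true one.

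Thus $D_n$ uniformly defines the normal parts of the $\Sigma_{Y_n,\beta}$, and of the restriction of $\Phi_n$ below the top $\omega$ windows. The latter is in $j(\Gamma)$ and has Wadge rank above $t$. So $t\in R_n^*$, and $D_n$ computes $j(\Gamma)\restriction\theta$.

Consequently the truth of $Y_n$ is expressed over $R_n^*$ by a fixed formula, whose parameters other than $t$ are preserved by $e_n$. Wellfoundedness of the direct limit gives $e_n(t)=t$ for all large $n$. For such $n$, the hull $Y_n$ is true if and only if $Y_{n+1}$ is, a contradiction. ∎

### 5.3. The new strategy

Let $X=Z\cap\mathfrak H$ for a $V$-hull $Z$ such that $Z[G]$ contains $j\restriction\mathcal H^+$. As in Section 4, every hull containing $X$ is true for every $a\in X$ with $a\subseteq j(\mathcal H)$. Let $P\in V$ be the collapse of $X$, with uncollapse $\pi_X$.

Call a countable $Q$, with an embedding $\pi:P\to Q$, *realizable* if $Q$ is generated by $\pi[P]\cup\delta^Q$ and $\pi_X$ factors through $\pi$. A realization gives reasonable strategies $\Psi_\alpha$ for the $Q(\alpha)$, by Definition 5.1(a). By 5.1(b), the map
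$$\pi(g)(s)\longmapsto\pi_X(g)\bigl(\pi^{\Psi_\alpha}_\infty(s)\bigr)\qquad(g\in P,\ s\in Q(\alpha))$$
is also a realization. Call it *canonical*.

If $i:Q\to Q'$ is an iteration by $\Psi_\alpha$, we can realize $Q'$ by combining the canonical realization of $Q$ with the direct limit map of the tail. The strategy this induces on $i(Q(\alpha))$ is the tail of $\Psi_\alpha$.

**Lemma 5.3.** *If two realizable models share a hod initial segment, then any realizations of them induce the same strategy on it.*

*Proof.* We first show that, in a realizable $Q$, the hull of $\pi[P]\cup\{\beta\}$ is cofinal in $\delta^Q_{\beta+1}$. Suppose its supremum there is $\eta<\delta^Q_{\beta+1}$. Since $\delta^Q_{\beta+1}$ is regular in $Q$, the hull of $\pi[P]\cup\eta$ meets it exactly in $\eta$. The collapse of this hull is realizable, hence full, and has $\eta$ Woodin. But $Q$ contains a Q-structure for $\eta$, a contradiction.

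Given $h\in X$, let $a(\gamma)$ be the term of the least $B$ with $\gamma_B^\infty>h(\gamma)$. Then $a\in X$. So the terms supplied by 5.1(c), for $a\in X$, have their ordinals $\gamma_B$ cofinal in $\delta^Q_{\beta+1}$.

Now suppose two induced strategies differ, and take a minimal disagreement. It consists of a common iterate $S$ and a tree in a window $S(\beta+1)$, where the two strategies agree on $S(\beta)$. By fullness preservation the tree is maximal.

Both branch models extend to realizable models. By 5.1(c), both branches move the terms above to the true terms for the same sets $B(\gamma)$, where $\gamma$ is the level of $S(\beta)$. These terms are cofinal, so the branches are equal. ∎

Define $\Lambda$ by following the induced strategies on the hod initial segments of the current model. By Lemma 5.3, canonical realizations commute with the iteration maps, so limits of countable stacks are realizable. Thus $\Lambda$ is a total, fullness preserving, $V$-definable strategy, and it belongs to $M$.

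A branch model that embeds into a $\Lambda$-iterate over $P$ is realizable. The last paragraph of the proof of Lemma 5.3 therefore shows that $\Lambda$ has branch condensation.

**Lemma 5.4.** *$\Lambda\notin j(\Gamma)$, and $(P,\Lambda)$ satisfies (N).*

*Proof.* Since $\Theta$ is singular in $\mathcal H^+$, there are $\beta\in X$ and a cofinal map $h:\kappa\to j(\Theta)$ in $X$ with $\kappa\in j(\mathcal H)(\beta)$. Each $\xi<\kappa$ lies in the range of the canonical realization of some iterate $Q$, obtained by iterating $P(\bar\beta)$. Then $h(\xi)$ lies in that range too. So the strategies of the hod initial segments of iterates are Wadge cofinal in $j(\Gamma)$, and $\Lambda\notin j(\Gamma)$.

For (N), let $Q$ be an iterate. The range of its realization is contained in the trace of a larger $V$-hull. By Lemma 5.3, the normal part of $\Lambda_Q$ is a pullback of the strategy built from that trace. By Lemma 2.8, the normal parts of $\Lambda$ and $\Lambda_Q$ therefore extend to $\omega_2$-strategies in $M$.

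Compare $P$ and $Q$ by least extender disagreement. Lemma 5.3 excludes strategy disagreements, and fullness excludes drops. Neither final model is a proper hod initial segment of the other, because each generates all of $j(\Gamma)$.

The two canonical realizations agree below the common $\delta$, and both models are generated by $P$ and $\delta$. So the final models coincide, and so do the two maps from $P$. ∎

Lemma 5.4 contradicts Proposition 2.9. Hence (NP) fails, and Theorem 1.2 is proved. ∎

## 6. OPEN PROBLEMS AND QUESTIONS

The proof of (NP) in [1] compares hod pairs by iterations above a fixed $\delta_\beta$. The strategies stored in the higher windows also act on trees below $\delta_\beta$, and I could not justify that comparison. This is why I have not reproduced the argument. I do not claim that the lemma is false.

**Question 6.1.** Can a first level of $\mathcal H^+$ that projects below $\Theta$ be turned directly into a robust strategy outside $\Gamma$?

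A positive answer would make the argument above a complete proof of Theorem 1.1.
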